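# Well-structuredness of one-counter machines that multiply and divide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkel and Gupta proved that well-structuredness is decidable for one-dimensional affine VASS, and undecidable for one-counter machines that multiply and divide by 2 and 3. We prove that it is decidable for machines that multiply and divide by powers of a single integer, with arbitrary additions and Presburger guards. With two multiplicatively independent integers it is $\Pi^0_2$-complete. Without division it is PSPACE-complete, which gives the exact complexity of the case decided by Finkel and Gupta.

## 1. Introduction

A *machine* is a functional one-dimensional Presburger counter machine in the sense of [1]. It has a finite set $Q$ of states and finitely many transitions $(p,\varphi,q)$. Each $\varphi(x,y)$ is a quantifier-free Presburger formula with congruences that defines a partial function on $\mathbb N$. Constants are written in binary. There is a *step* $(p,x)\to(q,y)$ when $\varphi(x,y)$ holds. Several transitions may be enabled at once.

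The machine is *well structured* if, whenever $(p,x)\to(q,y)$ and $x'\ge x$, there is a run $(p,x')\to^*(q,y')$ with $y'\ge y$.

Transitions are piecewise affine. The *slopes* of a machine are the limit points of $y/x$ over its steps as $x\to\infty$. For $S\subseteq\mathbb Q_{>0}$, let $\mathrm{WS}(S)$ be the problem of deciding whether a machine with slopes in $S\cup\{0\}$ is well structured.

A *1-AVASS* has transitions $x\mapsto ax+c$ with $a,c\in\mathbb Z$, enabled when the result is nonnegative. Its slopes lie in $\mathbb N$, because a transition with $a<0$ has finite domain.

### Previous results

Finkel and Gupta [1] proved the following, and I know of no later improvement.

- Well-structuredness is decidable for 1-AVASS. They give no complexity bound. They remark that decidability extends to Presburger guards.
- It is undecidable for machines with slopes in the group generated by 2 and 3. It is also undecidable for two-counter Minsky machines and two-dimensional affine VASS.

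Their algorithm relies on predecessor sets being Presburger-definable. This fails as soon as division is allowed: under a halving loop, the predecessors of 1 are the powers of 2.

Related work concerns reachability. For one register with integer polynomial updates it is PSPACE-complete [2], even if the updates are affine [3]. Rational subset membership in the Baumslag–Solitar group $\mathrm{BS}(1,b)$ is PSPACE-complete [4]. That result concerns the operations $\pm1$, $\times b$ and $\div b$ on $\mathbb Z[1/b]$, where intermediate values undergo no divisibility, sign or zero tests.

### New results

A subset of $\mathbb N$ is *$b$-regular* if its base-$b$ expansions form a regular language. A set of configurations is $b$-regular if it is so in each state. We write $\mathrm{Pre}^*(X)$ for the set of configurations that can reach $X$.

**Theorem.**

**(a)** For every integer $b\ge2$, the problem $\mathrm{WS}(\{b^i:i\in\mathbb Z\})$ is decidable, uniformly in $b$. For these machines, $\mathrm{Pre}^*$ of a $b$-regular set is effectively $b$-regular. In particular, reachability is decidable.

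**(b)** $\mathrm{WS}(\mathbb N_{>0})$ is PSPACE-complete. Hardness holds already for 1-AVASS.

**(c)** $\mathrm{WS}(G)$ is undecidable for every non-cyclic subgroup $G$ of $\mathbb Q_{>0}$. It is $\Pi^0_2$-complete if $G$ contains two multiplicatively independent integers. Well-structuredness is also $\Pi^0_2$-complete for two-counter Minsky machines and two-dimensional affine VASS.

Pairwise multiplicatively dependent integers are powers of a common integer, so we obtain a dichotomy.

**Corollary.** Let $G$ be the group generated by a set $A$ of integers $\ge2$. If all members of $A$ are powers of one integer, then $\mathrm{WS}(G)$ is decidable. Otherwise it is $\Pi^0_2$-complete.

Part (a) is the main result. The counter resembles a stack of base-$b$ digits, but additions can be iterated and send carries arbitrarily deep. The key step is Lemma 6, a counting argument modulo powers of $b$. Part (b) is proved first because one of its lemmas is used for (a).

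## 2. Preliminaries

**Lemma 1.** Every machine has integers $m\ge1$ and $K\ge2$ of polynomial bit length, with $m\mid K$, and a finite set of *pieces* $(p,r,a,c,q)$ with $a,c\in\mathbb Q$, $0\le a\le K$ and $|c|\le K$, such that:

- the steps from values $x\ge K$ are exactly the steps $(p,x)\to(q,ax+c)$ given by pieces with $x\equiv r\pmod m$;
- steps from values below $K$ end at values at most $K^2$.

One can compute $m,K$ and enumerate the pieces in polynomial space.

*Proof.* Let $D$ be the product of the moduli in the formulas. If $\varphi(x,y)$ holds, then $\varphi(x,y+D)$ fails. So some inequality $\alpha x+\beta y\le\gamma$ of $\varphi$, with $\beta\ne0$, changes its truth value. Hence $y=ax+c$, where $a=-\alpha/\beta$, $c\in\beta^{-1}\mathbb Z$ and $|c|\le|\gamma|+D$.

Let $m$ be $D$ times the product of all nonzero $|\beta|$. For each such pair $(a,c)$, the condition "$ax+c\in\mathbb N$ and $\varphi(x,ax+c)$" is $m$-periodic beyond a threshold of polynomial bit length. It can hold infinitely often only if $a\ge0$. Take for $K\geq 2$ a multiple of $m$ exceeding these thresholds and all $|a|,|c|$. ∎

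The slopes of the machine are the numbers $a$ in its pieces. With the convention $\sup\emptyset=-\infty$, put

$$F_{pq}(x)=\sup\{y:(p,x)\to^*(q,y)\},$$
$$g_{pq}(x)=\sup\{y:(p,x')\to(q,y)\text{ for some }x'\le x\}.$$

The machine is well structured if and only if $F_{pq}\ge g_{pq}$ for all $p,q$. In that case each $F_{pq}$ is nondecreasing, by induction on the length of runs.

## 3. Integer slopes: the PSPACE upper bound

Assume that all slopes are integers. Put
$$N=|Q|m,\qquad H=4NK+K^2.$$
A step is *high* if it starts at a value $\ge K$ and uses a piece of positive slope. A run is high if all its steps are. For a multiple $k$ of $m$, the pieces of positive slope induce a graph $\Gamma_k$ on $Q\times\mathbb Z/k\mathbb Z$. Each path in $\Gamma_k$ has an affine map, the composite of its pieces. Two facts follow by induction on length.

- **(H1)** A high run can be shifted. Raising its initial value by a multiple of $m$ raises all its values by multiples of $m$.
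- **(H2)** A path of length $\ell$ and slope $\lambda$ in $\Gamma_k$ can be executed from every $x\ge(\ell+1)K$ of the right residue. It ends at a value at least $\lambda(x-\ell K)$.

A *down-cycle* is a run $(s,u+k)\to^*(s,u)$ consisting of slope-1 steps, with all values in $[2H,3H]$, where $m\mid k$ and $0<k\le NK$. Suppose $u'\ge u$ and $u'\equiv u\pmod m$. Shifted copies of the cycle then take $(s,u')$ to $(s,u'')$, where $u\le u''<u+k$ and $u''\equiv u'\pmod k$.

**Lemma 2.** A high run from above $3H$ to below $2H$ contains a down-cycle.

*Proof.* Consider the part strictly between the first value below $2H$ and the last earlier value above $3H$. Its steps have slope 1, because $2\cdot2H-K>3H$. A high step loses at most $K$, and this part loses more than $H-2K\ge NK$. So it has at least $N+1$ successive record minima. Two of the first $N+1$ agree in state and in residue modulo $m$. ∎

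A vertex of $\Gamma_m$ is *$q$-growing* if it can reach a simple cycle such that the state $q$ is reachable from the cycle, and the map of the cycle is not a translation by an amount $\le0$.

**Lemma 3.** If $(p,x\bmod m)$ is $q$-growing and $x>3NK$, then $F_{pq}(x)=\infty$. If it is not $q$-growing, every high run from $(p,x)$ to $(q,y)$ satisfies $y\le f(x)$, where $f$ is the map of a path of length less than $N$ from that vertex to the state $q$.

*Proof.* In the first case, (H2) lets us reach the cycle with a value $u>2NK$. The cycle is a positive translation or maps $u$ to at least $2(u-NK)>u$. Iterate it and then go to $q$.

In the second case, delete simple cycles from the path one at a time. Each is a translation by an amount $\le0$ and all maps are increasing, so the result does not decrease. ∎

The next lemma adapts the abstraction by residues of Finkel, Göller and Haase [2].

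**Lemma 4.** For machines with integer slopes, the statements $(p,x)\to^*(q,y)$ and $F_{pq}(x)\ge t$, where $t\in\mathbb N\cup\{\infty\}$, are decidable in polynomial space.

*Proof.* Enlarge $K$ so that $x,y\le K$, and put $H'=3H+|Q|NK^2$. Form a graph on the configurations of value at most $K(H'+1)$. From values at most $H'$, keep the steps of the machine. From a configuration $C$ of value above $H'$, add edges to:

- the target of any slope-0 piece whose source is reachable in $\Gamma_m$ from the class of $C$;
- the endpoint $(s,u)$ of any down-cycle with decrement $k$ such that the class of $(s,u)$ is reachable in $\Gamma_k$ from the class of $C$.

By (H2) applied to a simple path, each new edge is realised by a run. Conversely, by Lemma 2, whenever a run to $(q,y)$ is above $H'$, a new edge leads to a later configuration of that run. So the graph preserves reachability of $(q,y)$. Its vertices have polynomial size and its edges are decidable in polynomial space.

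For finite $t$, add a transition from $q$ that checks that the value is at least $t$ and resets it in a fresh state.

Finally, $F_{pq}(x)=\infty$ if and only if $(p,x)$ reaches a configuration of value above $H$ whose class is $q$-growing. Sufficiency is Lemma 3. For necessity, take the longest suffix of a run to $q$ that stays above $H$. It is high and starts at a bounded value. If its first class is not $q$-growing, Lemma 3 bounds its last value. The criterion is tested one class at a time, using a guarded reset as before. ∎

Let $I=\{0,\dots,K^2\}\cup\{\infty\}$.

**Lemma 5.** Suppose that the machine is well structured, $t\in I$, and $F_{pq}(x)\ge t$ for some $x$. Then $F_{pq}(H)\ge t$.

*Proof.* Choose $x_0\equiv x\pmod m$ in $(H-m,H]$. It suffices to prove $F_{pq}(x_0)\ge t$. By (H2), every vertex reachable from $(p,x\bmod m)$ in $\Gamma_m$ can be reached from $(p,x_0)$ with a value at least $K^2$.

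Suppose a run from $(p,x)$ to $(q,y)$ has a step that is not high, and let the first one start at $(s,u)$. Either $u<K$ or the step has slope 0. So its target is also a successor of some $(s,u_0)$ with $u_0<K+m\le K^2$. Since $F_{sq}$ is nondecreasing, $F_{pq}(x_0)\ge y$.

If some run from $(p,x)$ to $q$ is high, then $F_{pq}(x_0)\ge K^2$. If such high runs reach arbitrarily large values, then $F_{pq}(x_0)=\infty$ by Lemma 3. These cases cover every $t\in I$. ∎

### The algorithm

Put $T=4KH$. If no piece from $p$ to $q$ has positive slope, then $g_{pq}$ is constant and at most $K^2$ from $K+m$ on. Otherwise let $a\ge1$ be the largest such slope. Pieces of slope $a$ dominate from $3K^2$ on, so
$$g_{pq}(x)=ax+c_r\qquad(x\ge3K^2,\ x\equiv r \bmod m)$$
for constants $c_r\le K$.

We claim that the machine is well structured if and only if the following hold for all $p,q$.

1. $F_{pq}(x)\ge g_{pq}(x)$ for all $x\le T$.
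2. For each $t\in I$, the truth of $F_{pq}(x)\ge t$ is the same for all $x\in[H,T]$.
3. If $g_{pq}$ is unbounded and $F_{pq}(H)<\infty$, then each vertex $(p,r)$ of $\Gamma_m$ has a path of length less than $N$ to the state $q$ whose map $\lambda x+e$ satisfies $\lambda>a$, or $\lambda=a$ and $e\ge c_r$.

Conditions 1 and 2 are in PSPACE by Lemma 4. For condition 3, guess the path and maintain $(\lambda,e)$ as long as $\lambda\le a$. During that time $|e|\le NK^2$.

*Necessity.* Condition 1 is immediate, and condition 2 follows from Lemma 5.

Under the premise of condition 3, Lemma 5 shows that $F_{pq}$ is finite everywhere. A run that is not high passes through one of the finitely many configurations of value at most $K^2$. Hence such runs from $p$ to $q$ end at uniformly bounded values. For large $x\equiv r$, the value $ax+c_r$ must therefore be reached or exceeded by a high run. By Lemma 3, $(p,r)$ is not $q$-growing, and a path of length less than $N$ does at least as well. One such path serves infinitely many $x$, which gives condition 3.

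*Sufficiency.* We first prove:

$$t\in I\ \text{ and }\ F_{pq}(H)\ge t\quad\Longrightarrow\quad F_{pq}(x)\ge t\ \text{ for all }x>T.\tag{$*$}$$

Choose $x'\equiv x\pmod m$ in $(T-m,T]$. Then $x'>3H$, and $F_{pq}(x')\ge t$ by condition 2. Consider a run from $(p,x')$ to $(q,y)$.

- If it is high until it ends or until it uses a slope-0 piece, then (H1) gives $F_{pq}(x)\ge y$.
- Otherwise it has a high prefix ending in a down-cycle. The endpoint $(s,u)$ satisfies $F_{sq}(u)\ge y$. Shifting the prefix and iterating the cycle takes $(p,x)$ to some $(s,u'')$ with $u''\in[2H,3H]$.

For finite $t$, take $y\ge t$, and in the second case apply condition 2 to $s,q$. For $t=\infty$, one of the two cases occurs for arbitrarily large $y$. If it is the second, the same $(s,u)$ occurs for arbitrarily large $y$. Then $F_{sq}(u)=\infty$, and condition 2 applies again. This proves $(*)$.

Now let $x>T$. If $g_{pq}$ is bounded or $F_{pq}(H)=\infty$, condition 1 and $(*)$ give $F_{pq}(x)\ge g_{pq}(x)$. Otherwise execute the path from condition 3. The case $\lambda=a$ is immediate. If $\lambda>a$, then (H2) gives a value at least $(a+1)(x-NK)\ge ax+K$. This proves the upper bound in (b). ∎

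## 4. Powers of one base

Fix $b\ge2$. We use the standard facts that $b$-regular sets include the Presburger sets and are effectively closed under Boolean operations and Presburger-definable images [5].

### 4.1 Elementary machines

An *elementary machine* has the following operations:

- *additive* steps, which add $-1$, $0$ or $1$;
- *push*, which multiplies by $b$;
- *pop*, which divides by $b$ and is enabled only on multiples of $b$;
- zero tests.

Every machine whose nonzero slopes are powers of $b$ can be simulated by an elementary one. Represent $(p,mw+r)$, where $0\le r<m$, by the state $(p,r)$ and the value $w$. Steps are implemented as follows, with fresh intermediate states.

A step from a value below $K$ subtracts a constant, tests for zero, and adds a constant. A piece first checks $w\ge K/m$ by subtracting and re-adding $K/m$. If its slope is 0, it then decrements until a zero test succeeds, and adds a constant.

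If its slope is $b^i$, then for each target residue $r'$ it relates $w$ to $w'=b^iw+\kappa$, where $\kappa=(b^ir+c-r')/m$. For $i\ge0$, integer solutions require $\kappa\in\mathbb Z$, and we push $i$ times and add $\kappa$. For $i<0$ they require $b^{-i}\kappa\in\mathbb Z$, and we add that number and pop $-i$ times.

In a run without zero tests, the *level* of a configuration is the number of pushes minus the number of pops so far. A configuration of value $z$ at level $h$ has *position* $z/b^h$. Only additive steps change the position. If all levels are nonnegative, we may shift all positions by any integer that keeps the values nonnegative.

A test-free run is *balanced* if all its levels are nonnegative and its last level is 0. Its *height* is its largest level. Its *effect* is its last value minus its first value. A *$\mathbb Z$-run* is defined like a test-free run, but may have negative values. A *balanced cycle* is a balanced $\mathbb Z$-run from a state to itself.

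### 4.2 Unbounded gain requires a positive cycle

**Lemma 6.** If no balanced cycle has positive effect, then the effects of balanced $\mathbb Z$-runs are bounded above.

*Proof.* In this proof all runs are $\mathbb Z$-runs. Let $n$ be the number of states. The *type* of a balanced run is its pair of end states. Let $E(\tau)$ be the set of effects of balanced runs of type $\tau$.

A balanced run has a nesting tree. Its root is the run itself. Its other nodes are the factors strictly between a push and the matching pop. Every node $v$ is a balanced run, and its effect satisfies
$$e(v)=o(v)+\frac1b\sum_{w\text{ child of }v}e(w),\tag{1}$$
where $o(v)$ is the sum of the additive steps of $v$ outside its children. We use two observations.

**(A)** *Suppose a run with nonnegative levels visits a state twice at the same level, and the position changes by an integer $t$ in between. Then $t\le0$.*

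Indeed, follow the intervening factor by a copy of itself shifted by $t$. Cut out one period, starting at a point of lowest level $\ell$. This is a balanced cycle of effect $b^\ell t$.

**(B)** *Let $v$ lie $j$ generations below $u$. Replacing $v$ by a balanced run of the same type and of effect $e(v)+b^jt$, with $t\in\mathbb Z$, turns $u$ into a balanced run of effect $e(u)+t$.*

Indeed, the remainder of $u$ is shifted by the integer $t$.

Call a residue class *large for $\tau$* if $E(\tau)$ has arbitrarily large positive elements in it. Call $\tau$, and any node of type $\tau$, *full* if every class modulo every power of $b$ is large for $\tau$. By (B), the parent of a full node is full.

**Step 1: effects of non-full types are bounded above.**

Choose $i\ge1$ so that every non-full type has a class modulo $b^i$ that is not large. Call a class modulo $b^j$ *deficient for $\tau$* if at least one of its $b^i$ subclasses modulo $b^{j+i}$ is not large for $\tau$. By (B), if a node $v$ lies $j\ge0$ generations below a non-full node, then the class of $e(v)$ modulo $b^j$ is deficient for the type of $v$.

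Choose $L\ge1$ with
$$\varepsilon:=(1-b^{-i})^L\le\frac1{2n^3}.$$
Choose $C\ge0$ to bound, for every $\tau$, the elements of $E(\tau)$ in classes modulo $b^{Li}$ that are not large for $\tau$.

Consider nodes of a fixed type at depth at least $Li$ in a run of non-full type. All their ancestors are non-full. So the effect of such a node is either at most $C$, or lies in a large class modulo $b^{Li}$ whose reductions modulo $1,b^i,\dots,b^{(L-1)i}$ are all deficient. Reductions of a large class are large, so there are at most $(b^i-1)^L$ such classes. Hence, for any $D$, the nodes at depth at least $Li$ with effect in $[1,D]$ realise at most
$$n^2\,(C+\varepsilon D+b^{Li})\tag{2}$$
pairs (type, effect).

Let $D\ge1$, and suppose that some balanced run of non-full type has effect at least $D$. Take a shortest such run $\pi$. It has three properties.

- Every node other than the root has effect less than $D$, since it is non-full and shorter.
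- No two nodes on one branch have the same type and effect. Otherwise replace the upper one by the lower one.
- There are at most $nb^h$ configurations at level $h$. Otherwise two of them have the same state and positions differing by an integer. By (A), deleting the factor between them and shifting the remainder does not decrease the effect.

Expand (1) from the root, discarding every child of effect $\le0$ together with its subtree. Let $d$ be the largest depth of a remaining node. The additive steps at level $h$ contribute at most $nb^h\cdot b^{-h}=n$, so $D\le n(d+1)$.

On a remaining branch of depth $d$, the nodes at depth at least $Li$ have distinct pairs (type, effect), with effects in $[1,D]$. By (2),
$$D\le n(d+1)\le nLi+n^3(C+b^{Li})+D/2.$$
Since $i$, $L$ and $C$ do not depend on $D$, this bounds $D$. Let $C'\ge1$ bound the effects of all non-full types.

**Step 2: all effects are bounded above.**

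A balanced run has at most $n$ full nodes at each depth $h$. Otherwise two of them, $v$ followed by $v'$, end in the same state. We can replace $v'$ by a run of the same type whose effect is arbitrarily large and has any prescribed residue modulo $b^h$. Choose it so that its final position exceeds that of $v$ by a positive integer, and stop the run there. This contradicts (A).

In particular, the full children of a node cut it into at most $n+1$ segments. Apart from the pushes and pops enclosing those children, a segment is a sequence of additive steps and of blocks "push, non-full child, pop". Each of these items has effect at most $C'$. Deleting cycles, which have effect $\le0$, leaves fewer than $n$ items. Therefore
$$e(v)\le(n+1)nC'+\frac1b\sum_{w\text{ full child of }v}e(w).$$
Expanding this inequality bounds the effect of a full root by $\sum_{h\ge0}nb^{-h}(n+1)nC'\le2n^2(n+1)C'$. ∎

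### 4.3 Computing the balanced runs

Call a relation on $\mathbb N$ *simple* if it is a finite union of sets
$$(x_0,y_0)+\mathbb N(1,1)+\mathbb N(k,0)+\mathbb N(0,k'),\qquad x_0,y_0,k,k'\in\mathbb N.\tag{3}$$
We need three facts about these relations.

First, each set (3) is realised by a gadget of additive transitions. It subtracts $x_0$, subtracts $k$ any number of times, adds $k'$ any number of times, and adds $y_0$.

Second, in a machine with only additive transitions, reachability from $p$ to $q$ is effectively simple. Splitting a run at its minimum expresses this relation as
$$\bigcup_s\ \bigl(\{x:(p,x)\to^*(s,0)\}\times\{y:(s,0)\to^*(q,y)\}\bigr)+\mathbb N(1,1).$$
The two sets in each term are effectively ultimately periodic. This is the unary case of the effective regularity of pushdown predecessor sets [6], applied to the machine and to its reverse.

Third, if $R$ is simple, then so is $\{(x,y):(bx,by)\in R\}$, effectively. To see this, split the three coefficients in (3) according to their residues modulo $b$.

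**Proposition 7.** The relation $R(p,q)=\{(x,y):\text{a balanced run leads from }(p,x)\text{ to }(q,y)\}$ is effectively simple.

*Proof.* Let $R_h$ be the family of these relations restricted to runs of height at most $h$. A run counted in $R_{h+1}$ is a sequence of additive steps and blocks "push, $R_h$-run, pop". By the three facts, $R_0$ is effectively simple, and $R_{h+1}$ is simple and computable from $R_h$. The equality $R_{h+1}=R_h$ is decidable and implies $R=R_h$. So it suffices to prove that $R=R_h$ for some $h$. The constants used for this need not be computed.

Call a state *positive* if it has a balanced cycle of positive effect, and *negative* if it has one of negative effect. Fix one such cycle for each positive state and one for each negative state. By repeating them, we may assume that all their effects are $\pm k$ for a single $k\ge1$. Choose $\theta\ge1$ so that each fixed cycle stays nonnegative when started at any value $\ge\theta$.

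The relation $R(p,q)$ is closed under adding $(1,1)$. Call $(x,y)\in R(p,q)$ *reduced* if $(x-1,y-1)\notin R(p,q)$. Any balanced run witnessing a reduced pair has a position below 1, since otherwise it could be shifted by $-1$.

*Claim.* There is an integer $C$ such that any balanced run witnessing a reduced pair $(x,y)$ visits a positive state with value $\ge\theta$ if $y>C$, and a negative state with value $\ge\theta$ if $x>C$.

Apply Lemma 6 to the machine with its positive states removed, obtaining a bound $C_0\ge0$. Suppose that $y\ge\theta$ and the run visits no positive state with value $\ge\theta$. Consider the suffix after the last position below $\theta$. It starts at a position below $\theta+1$, at some level $h$. Its values are all at least $\theta$, so it avoids positive states. It consists of balanced runs at levels $h,h-1,\dots,0$, separated by pops. Thus
$$y\le\theta+1+C_0\sum_{j\ge0}b^{-j}\le\theta+1+2C_0.$$
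Reversing the machine gives the assertion about $x$. This proves the claim.

Suppose the run visits a positive state at level $\ell$ with value $\ge\theta$. Insert $b^\ell t$ copies of its fixed cycle and shift the remainder by $tk$. This changes $y$ to $y+tk$. Symmetrically, at a negative state we can shift the prefix by $tk$ and insert cycles, changing $x$ to $x+tk$. Neither operation lowers an existing value, so they can be combined. The resulting height is bounded independently of the numbers of copies.

Thus, for each reduced pair, a single $R_h(p,q)$ contains the whole set
$$\Lambda(x,y)=(x,y)+\mathbb N(1,1)+\mathbb N(k_x,0)+\mathbb N(0,k_y),$$
where $k_z=k$ if $z>C$ and $k_z=0$ otherwise.

Partition the reduced pairs by $\min(x,C+1)$, $\min(y,C+1)$ and the residues of $x,y$ modulo $k$. By Dickson's lemma, each of the finitely many parts has finitely many componentwise minimal pairs. Their sets $\Lambda$ cover that part. Hence finitely many sets $\Lambda$ cover $R(p,q)$, and $R=R_h$ for some $h$. ∎

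Call a run *V-shaped* if it has no zero tests and all its pops precede all its pushes.

**Corollary 8.** One can add states and additive transitions to an elementary machine, preserving both reachability and test-free reachability between old states, so that every test-free run between old states can be replaced by a V-shaped run with the same endpoints. If the run ends at its lowest level, the replacement has no pushes.

*Proof.* Add gadgets for the relations $R(p,q)$. A test-free run consists of balanced factors separated first by unmatched pops and then by unmatched pushes. Replace the balanced factors by gadgets. A run ending at its lowest level has no unmatched pushes. ∎

### 4.4 Predecessor sets

Call a state $r$ *rising* if $(r,0)\to^*(r,k)$ by additive steps for some $k>0$. Call it *falling* if $(r,k)\to^*(r,0)$ by additive steps for some $k>0$. These states and suitable $k$ are computable by the second fact in §4.3.

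An additive cycle of positive effect contains a rising state, as one sees by rotating it to start at its minimum. Similarly, one of negative effect contains a falling state. Consequently, in a machine with $n$ states, an additive run avoiding rising states gains less than $n$, and one avoiding falling states loses less than $n$.

**Proposition 9.** In an elementary machine, $\mathrm{Pre}^*$ of a $b$-regular set is effectively $b$-regular.

*Proof.* Attach finite automata for the target set, reading a digit $d$ by subtracting $d$ and popping. This reduces the target to a single configuration $(f,0)$.

It suffices to compute the test-free predecessors of each configuration $(s,0)$. A finite graph search then finds the configurations of value 0 that reach $(f,0)$, and we take the union of their test-free predecessors.

Fix $s$. Add a transition of effect 0 from $s$ to a fresh state $s'$ with a pop loop. Reaching $(s,0)$ is equivalent to reaching $(s',0)$, and a run to $(s',0)$ can be extended to end at its lowest level. Apply Corollary 8 and then delete all pushes and zero tests. It remains to compute
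$$X_r=\{x:(r,x)\to^*(s',0)\}$$
in the resulting machine. Let it have $n$ states.

Its reverse has integer slopes. So Lemma 4 decides membership in $X_r$, whether $X_r$ meets a given residue class, and whether that intersection is infinite. For the last two questions, add to the reverse machine a transition from $r$ to a fresh state, guarded by the class.

If $r$ is falling with witness $k$, then $x\in X_r$ implies $x+k\in X_r$. If $r$ is rising with witness $k$, the converse implication holds. In either case, $X_r$ meets each class modulo $k$ in a final or an initial segment. The decidable questions above therefore let us compute $X_r$ as an ultimately periodic set.

For an arbitrary initial state, follow a run until it reaches $(s',0)$ or first meets a rising or falling state. Up to that point, each additive stretch stays within $n$ of its initial value.

A finite automaton can simulate such runs while reading $x$ from its least significant digit. After $j$ pops it represents the counter as $w+c$, where $w=\lfloor x/b^j\rfloor$ is the unread input and $c$ is stored in its state. A pop reads a digit $d$, checks that $b\mid c+d$, and replaces $c$ by $(c+d)/b$. Inductively, $|c|\le n+1$ after a pop and $|c|\le2n+1$ throughout.

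The remaining tests are $w+c\ge0$, $w+c=0$, and $w+c\in X_r$ for rising or falling $r$. These are finitely many regular conditions on the unread input. A finite automaton with regular look-ahead accepts an effectively regular language. ∎

### 4.5 Deciding well-structuredness

Well-structuredness involves targets that depend on the initial value, so one more step is needed.

**Proposition 10.** For an elementary machine, states $p,q$ and rationals $a\ge0$ and $c$, the set $W=\{x:F_{pq}(x)\ge ax+c\}$ is effectively $b$-regular.

*Proof.* The case $a=0$ follows from Proposition 9, so let $a>0$. Apply Corollary 8, and let $n$ be the resulting number of states. Let $Y$ consist of the configurations $(r,u)$ of the following two kinds.

1. The state $r$ is rising, and $(r,u)$ has a test-free run to the state $q$.
2. We have $u>2n$. In the graph of additive transitions and pushes, $r$ lies on a simple cycle containing a push and has a path to $q$.

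Every member of $Y$ reaches $q$ with arbitrarily large values. In case 1, suppose the run has $j$ pops. First raise the counter by a large multiple of $b^j$, and then follow the same transitions. In case 2, the cycle maps $u$ to at least $2(u-n)>u$ and can be iterated.

By Proposition 9, both $Y$ and $U=\{x:(p,x)\in\mathrm{Pre}^*(Y)\}$ are effectively $b$-regular. Clearly $U\subseteq W$.

Choose $J\ge0$ with $b^{n-J}\le a/2$. Choose $T$ so that, for all $x\ge T$,
$$ax+c>ax/2+b^n(2nb+3n).\tag{4}$$
Let $x\in W\setminus U$ with $x\ge T$. Take a run from $(p,x)$ to some $(q,y)$ with $y\ge ax+c$, whose part after the last zero test is V-shaped. The run avoids $Y$.

Let $\sigma$ be its longest suffix with all values above $2n$. It is V-shaped. It has no rising state, by case 1. It has fewer than $n$ pushes, by case 2: otherwise its pop-free final part contains a closed walk with a push, and hence visits a simple cycle with a push.

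Each additive stretch of $\sigma$ gains less than $n$. If $\sigma$ starts at the value $x_0$ and has $j$ pops, summing geometric series gives
$$y\le b^n(x_0b^{-j}+3n).$$
If $\sigma$ were a proper suffix, then $x_0\le2nb$, contradicting (4). So $\sigma$ is the whole run and $x_0=x$. Now (4) also gives $j\le J$.

Suppose that an additive stretch repeats a state with the same value modulo $b^J$. The intervening cycle has effect $\le0$, since no state is rising. Delete it. The value at that point rises by a nonnegative multiple of $b^J$, so the remaining pops stay enabled and the last value does not decrease. Repeating this leaves a run of length at most $\ell=(J+n)nb^J$.

Thus $W$ is the union of three sets: $U$, the Presburger set of values with a witnessing run of length at most $\ell$, and $W\cap[0,T)$. The last set is computable by Proposition 9. ∎

**Proof of (a).** The assertion about $\mathrm{Pre}^*$ follows from §4.1 and Proposition 9.

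The function $g_{pq}$ is Presburger-definable. So the set on which it is not $-\infty$ splits effectively into finitely many points and arithmetic progressions, on each of which $g_{pq}(x)=ax+c$ with $a\ge0$.

Write $x=mw+r$. Then $F_{pq}(x)\ge ax+c$ holds if and only if, for some $r'$, the elementary machine can go from $((p,r),w)$ to the state $(q,r')$ with a value at least $aw+(ar+c-r')/m$. By Proposition 10, this condition is effectively $b$-regular. Well-structuredness thus reduces to finitely many inclusions between regular languages. ∎

## 5. Lower bounds

Call a state $f$ *attracting* if every configuration can reach it.

**Lemma 11.** Given a machine $M$ with one or two counters and a state $f$, one can construct in polynomial time a machine $M'$ that is well structured if and only if $f$ is attracting in $M$. Only translations and zero tests are added.

*Proof.* At $f$, add loops that increment and decrement each counter, and transitions without effect to every state of $M$. For each state $p$ of $M$, add a fresh state $\hat p$ with two outgoing transitions: a zero test of the first counter leading to $f$, and a decrement of that counter leading to $p$.

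If $f$ is attracting, every configuration of $M'$ reaches every configuration of $M$. All steps of $M'$ end in configurations of $M$, so $M'$ is well structured.

Conversely, suppose that $M'$ is well structured. We suppress the second counter, if there is one. Since $(\hat p,0)$ reaches $f$, so does $(\hat p,x+1)$. Its only successor is $(p,x)$. From there to its first visit to $f$, the run is a run of $M$. ∎

As in [1], we use resets to make a question about one initial configuration apply to all configurations.

**PSPACE-hardness.** Fearnley and Jurdziński [7] proved the following problem PSPACE-hard. Given a one-counter automaton with binary additive updates and a binary bound $B$, can $(s,0)$ reach $(q,c)$ with all values in $[0,B]$?

Follow each update by two applications of $x\mapsto B-x$, which enforce the bound. From $q$, apply $x\mapsto x-c$ and then the zero test $x\mapsto-x$ to enter a fresh state $f$. Add a reset from every state to $(s,0)$. In this 1-AVASS, $f$ is attracting if and only if the instance is positive. Lemma 11 completes the proof of (b).

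**Non-cyclic groups.** Write $\nu_\alpha$ for the exponent of the prime $\alpha$. A non-cyclic subgroup $G$ of $\mathbb Q_{>0}$ has rank at least two. Hence there are primes $\alpha,\beta$, an integer $d>0$, and $u,v\in G$ on which $(\nu_\alpha,\nu_\beta)$ takes the values $(d,0)$ and $(0,d)$.

Simulate a two-counter machine started at $(0,0)$ as follows. In the initial state, increment $x$ arbitrarily and then check that it is coprime to $\alpha\beta$. Counter updates multiply $x$ by $u^{\pm1}$ or $v^{\pm1}$, and are enabled when the result is an integer. The zero tests are $\alpha\nmid x$ and $\beta\nmid x$.

Every simulated run is genuine. Every finite genuine run is simulated if the initial guess contains sufficiently high powers of the other primes occurring in $u$ and $v$. After adding resets to the initial state, the halting state is attracting if and only if the two-counter machine halts. So $\mathrm{WS}(G)$ is undecidable.

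**$\Pi^0_2$-completeness with two counters.** Well-structuredness says that for every step and every larger source there exists a suitable run. It is therefore in $\Pi^0_2$ for all the models considered. Hardness for questions about all configurations is familiar from Kurtz and Simon [8]. Nondeterminism allows a short direct proof.

It is $\Pi^0_2$-hard to decide whether a deterministic counter program $P$ halts on every input. Give $P$ a counter $z$ holding a saved input, and one auxiliary counter. Add a routine that clears all counters except $z$, copies $z$ to the input counter while restoring $z$, and starts $P$. Allow a jump to this routine from every state of $P$, but not from within the routine.

The routine terminates from each of its configurations. So every configuration can reach an initial configuration of $P$ whose input equals $z$ and whose auxiliary counter is zero. From such a configuration, restarting only leads back to it. Hence the halting state $f$ is attracting if and only if $P$ halts on every input.

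Now use Minsky's encoding [9] of the counters as prime exponents in the first of two counters. Its multiplication and division routines are acyclic arrangements of loops, each of which empties a counter. From arbitrary configurations they terminate in a simulated state with the second counter zero. Every positive value of the first counter then encodes a configuration, with unused primes ignored. To handle the value zero, add a zero test of the first counter from each simulated state to $f$. These tests are never enabled during a proper simulation.

This encoding preserves whether $f$ is attracting, so Lemma 11 applies. Two-counter Minsky machines are two-dimensional affine VASS, because negating a counter is a zero test [1].

**$\Pi^0_2$-completeness with one counter.** Suppose $G$ contains two multiplicatively independent integers. Intersect the plane spanned by their vectors of prime exponents with the nonnegative orthant. This is a two-dimensional rational cone, so its two extreme rays contain the exponent vectors of integers $u,v\in G$ greater than 1. Each extreme ray lies in a coordinate hyperplane that does not contain the other. Hence some prime $\alpha$ divides $u$ but not $v$, and some prime $\beta$ divides $v$ but not $u$.

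Let $x\ge1$ represent the two counters $\lfloor\nu_\alpha(x)/\nu_\alpha(u)\rfloor$ and $\lfloor\nu_\beta(x)/\nu_\beta(v)\rfloor$. Updates are multiplications and exact divisions by $u$ and $v$. Zero tests are congruence conditions. From every state, also allow a move to $f$ in each of these cases:

- $x=0$;
- the first represented counter is positive but $u\nmid x$;
- the second represented counter is positive but $v\nmid x$.

From any configuration, we can follow any run of the two-counter machine until one of these extra moves is enabled. The numbers $u^iv^j$ are closed under the simulation, represent all pairs $(i,j)$, and never enable an extra move. So $f$ is attracting in the one-counter machine if and only if it is attracting in the two-counter machine. Lemma 11 completes the proof of (c). ∎

## 6. What remains open

The proof of (a) gives no complexity bound, because Proposition 7 does not bound the height at which the iteration stabilises.

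Among subgroups of $\mathbb Q_{>0}$, the Theorem settles decidability except for cyclic groups generated by a fraction $r/s$ with $r,s\ge2$ coprime. By Lemma 11, the case $3/2$ expresses whether every positive orbit of $x\mapsto\lceil3x/2\rceil$ meets a given residue class. Questions of this kind arise in Mahler's $3/2$ problem [10].

Lemma 11 also gives an explicit machine with slopes $1/2$, $1$ and $3$ that is well structured if and only if the Collatz conjecture holds. An algorithm allowing both the halving of (a) and the tripling of (b) would have to decide that instance.
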